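# Multicasting in Large Wireless Networks: A Short Proof of the Bounds on the Minimum Energy per Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jain, Kulkarni and Verdú that the energy per bit needed for multicasting in a fading network, without channel state information at the transmitters, is at least $N_0\ln 2$ divided by the effective network radius. By causality, the map from the noise at a receiver to its output preserves volume. One application of Jensen's inequality then gives the bound. No mutual information, cut-set bound or optimization over power allocations is used.

We also derive their scaling laws for dense, extended and regular networks from two elementary geometric lemmas, with the same or better constants.

## I. Introduction

### A. Prior Work

Reliable communication over a point-to-point Gaussian channel requires a received energy of $N_0\ln 2$ per bit, with or without fading [3], [4]. For relay channels, energy bounds have been derived from the cut-set bound [5].

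Jain, Kulkarni and Verdú [1] treated multicasting in arbitrary networks. Their main theorem, on which all their converse results rest, bounds the minimum energy per bit in terms of the effective network radius. Its proof first obtains a single-letter cut-set bound from Fano's inequality, the chain rule and concavity in the power. It then exchanges the optimizations over power and receiver, applies the Gaussian maximum entropy bound, linearizes the logarithm, and averages over the receivers. The same authors later gave a lower bound in the form of a linear program [2]. Averaging over receivers also appears in [6], in a model where an energy threshold for decoding is assumed.

We keep that final averaging and replace the steps before it. The tools are classical. Comparing the channel output with pure noise goes back at least to [3], and is used for feedback codes in [7]. Our volume identity is the discrete-time Cameron–Martin–Girsanov formula. Our use of Jensen's inequality is the elementary half of the Donsker–Varadhan formula, a known route to Fano-type inequalities (see [8] for a survey of these). The point here is that this argument applies to a whole network at once, however its relays operate.

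For achievability we use the flooding algorithm of [1], which relies on energy accumulation [9]. The inner code is orthogonal signaling with energy detection, in the tradition of [10], [11]. Dividing the network into cells is also taken from [1].

### B. Summary of Results

Theorems 1–4 below correspond to Theorems 1–4 of [1]. The main result is Theorem 1. Its proof, in Section III, needs only the definitions of Section II.

The remaining sections recover the scaling laws. Section IV describes flooding, and Sections V and VI treat random and regular networks. There, one integral replaces the separate sums over rings of cells in [1], and one covering argument gives all the upper bounds. The only outside results used are the Chernoff and McDiarmid inequalities and basic probability.

## II. System Model

### A. Channel Model

There are $k$ nodes, and node 1 is the source. At time $t$, node $i$ sends $x_{i,t}$ and node $j$ receives

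$$
y_{j,t}=\sum_{i=1}^k h_{ij,t}x_{i,t}+z_{j,t}. \tag{1}
$$

The noise samples are i.i.d. $\mathcal{CN}(0,N_0)$. The fading matrices $(h_{ij,t})_{i,j}$ are i.i.d. in time, and their entries are pairwise independent with zero mean. The gains are $g_{ij}=\mathbb E|h_{ij,t}|^2<\infty$, with $g_{jj}=0$. The message, the noise and the fading are mutually independent.

### B. Problem Setup

The message $W$ is uniform on $\{1,\dots,M\}$ and known to the source. Each input $x_{i,t}$ is a function of what node $i$ knows before time $t$. In particular, the inputs at time $t$ are independent of the fading and noise at time $t$. After $n$ channel uses, each node $j$ in a nonempty destination set $\mathcal R\subseteq\{2,\dots,k\}$ forms an estimate $\hat m_j$ from its outputs.

Let $E_i=\sum_t\mathbb E|x_{i,t}|^2$. In an $(n,M,E,\epsilon)$ code, $\sum_iE_i\le E$, and with probability at least $1-\epsilon$ all destinations are correct. A number $E_b$ is *achievable* if, for all $\epsilon\in(0,1)$, all $\delta>0$ and all large enough $E$, there is such a code with $E/\log_2M<E_b+\delta$. The infimum of the achievable numbers is $E_{b,\min}$. We write

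$$
\mathcal E_{\min}=\frac{E_{b,\min}}{N_0\ln 2}.
$$

This normalization removes a factor $\ln 2$ from the constants of [1].

## III. A Lower Bound on the Minimum Energy per Bit

**Theorem 1.** *For every network and every destination set $\mathcal R$,*

$$
\mathcal E_{\min}\ge\frac1{G(\mathcal R)},\qquad\text{where}\quad G(\mathcal R)=\frac1{|\mathcal R|}\max_{1\le i\le k}\sum_{j\in\mathcal R\setminus\{i\}}g_{ij}
$$

*is the effective network radius.*

*Proof.* Fix an $(n,M,E,\epsilon)$ code and a destination $j$. Let $y,z\in\mathbb C^n$ be the output and the noise at $j$, and let $\varphi(z)=(\pi N_0)^{-n}e^{-\|z\|^2/N_0}$ be the density of $z$. Let $U$ consist of all the fading and the noise at all other nodes.

Once $W$ and $U$ are fixed, causality makes $y_t-z_t$ a function of $z_1,\dots,z_{t-1}$. Hence, for measurable $f\ge0$,

$$
\mathbb E\left[\frac{f(y)}{\varphi(z)}\,\middle|\,W,U\right]=\int f(y(z))\,dz=\int f(v)\,dv. \tag{2}
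$$

The last equality follows by integrating over $z_n,z_{n-1},\dots,z_1$ in turn, since each step is a translation.

Now define

$$
X=M^{\mathbf 1\{\hat m_j(y)=W\}}\,\frac{\varphi(y)}{\varphi(z)}.
$$

A fixed $v\in\mathbb C^n$ is decoded to exactly one of the $M$ equally likely messages. So (2) gives

$$
\mathbb EX=\int\varphi(v)\,\frac{M+(M-1)}{M}\,dv<2 .
$$

Therefore

$$
\begin{aligned}
\ln 2\ \ge\ \mathbb E\ln X&=P[\hat m_j=W]\ln M-\frac{\mathbb E\|y\|^2-\mathbb E\|z\|^2}{N_0}\\
&\ge(1-\epsilon)\ln M-\frac1{N_0}\sum_i g_{ij}E_i ,
\end{aligned}\tag{3}
$$

where the first step is Jensen's inequality. The last step holds because the terms on the right of (1) are pairwise orthogonal, so that $\mathbb E\|y\|^2=\sum_ig_{ij}E_i+\mathbb E\|z\|^2$.

Averaging (3) over $j\in\mathcal R$ yields

$$
(1-\epsilon)\ln M\le\ln2+\frac{G(\mathcal R)\,E}{N_0}. \tag{4}
$$

If $E_b$ is achievable, then (4) holds for all large $E$ with some $M$ satisfying $\ln M>E\ln2/(E_b+\delta)$. Divide by $E$, let $E\to\infty$, and then let $\epsilon,\delta\to0$. This gives $G(\mathcal R)E_b\ge N_0\ln2$. ∎

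*Remark 1:* The proof is unchanged if the decoders know all the fading, if the transmitters know the past fading, or if the nodes use random seeds (include these in $U$). The only property needed of the extra information is that $U$ is independent of $(W,z)$ and that the inputs remain independent of the current fading and noise.

*Remark 2:* A code for $\mathcal R$ also serves every subset of $\mathcal R$. Thus $\mathcal E_{\min}\ge1/G(S)$ for each nonempty $S\subseteq\mathcal R$.

From now on, $\mathcal R=\{2,\dots,k\}$.

## IV. Flooding Algorithm

The algorithm $\mathtt{FLOOD}(p_1,p_2)$ of [1] runs in time slots. The source transmits in the first slot, spending $p_1N_0\ln2$ per bit. Any other node transmits once, in the slot after it first decodes, spending $p_2N_0\ln2$ per bit. We put $p_i=p_2$ for all $i\ge2$.

Let $\mathcal E_{\rm flood}$ be the infimum of $p_1+(k-1)p_2$ over the pairs for which the error probability can be made to vanish as $M\to\infty$. Then $\mathcal E_{\min}\le\mathcal E_{\rm flood}$. The following is the usual energy accumulation rule.

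**Lemma 1.** *Suppose the nodes can be listed, source first, so that every non-source node $j$ satisfies*

$$
\sum_{i\text{ listed before }j}g_{ij}p_i\ge1 .
$$

*Then $\mathcal E_{\rm flood}\le p_1+(k-1)p_2$. The nodes need not know the list, the locations or the fading.*

*Proof.* See the Appendix. ∎

## V. Large Random Networks

### A. Path Loss Model

The nodes lie in a square of area $A$. For distinct nodes at distance $r_{ij}$, the gain is $g_{ij}=g(r_{ij})$. Here $g$ is nonincreasing, $g\le\bar g$, and $g(r)=r^{-\alpha}$ for $r\ge r_0$, with $\alpha>2$ and $r_0>0$. Note that $\bar g\ge r_0^{-\alpha}$.

The next two lemmas hold for every placement of the nodes.

**Lemma 2.** *Let $S$ be a nonempty set of non-source nodes, with at most one in each cell of a square grid of side $s$. Let $\rho\ge r_0$ and $b\ge\rho^{-\alpha}$, and suppose that $g_{ij}\le b$ for all nodes $i$ and all $j\in S$. Then*

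$$
\mathcal E_{\min}\ge\frac{|S|\,s^2}{4b(\rho+2s)^2+\frac{8}{\alpha-2}\rho^{2-\alpha}}. \tag{5}
$$

*Proof.* Let $f(r)=b$ for $r\le\rho$ and $f(r)=r^{-\alpha}$ for $r>\rho$. Take any node $i$ as the origin. Every point $v$ of the cell of $j\in S$ satisfies $r_{ij}\ge\|v\|_\infty-s$, so $g_{ij}\le f(\|v\|_\infty-s)$. Integrating over these disjoint cells,

$$
s^2\sum_{j\in S}g_{ij}\le\int_{\mathbb R^2}f(\|v\|_\infty-s)\,dv
=4b(\rho+s)^2+\frac{8s\rho^{1-\alpha}}{\alpha-1}+\frac{8\rho^{2-\alpha}}{\alpha-2}.
$$

The middle term is at most $8bs\rho$, so the right side is at most the denominator in (5). Apply Theorem 1 to $S$. ∎

For $0<w\le\sqrt A$, cut the network along a grid of side $w$ that starts at a corner. Slide the last row and column back so that they fit inside the network. We call the resulting $\lceil\sqrt A/w\rceil^2$ squares the *$w$-blocks*. They may overlap.

**Lemma 3.** *If every $w$-block contains at least $\nu\ge1$ nodes, and $R=\max\{r_0,\sqrt5\,w\}$, then*

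$$
\mathcal E_{\rm flood}\le R^\alpha\left(1+\frac{k-1}{\nu}\right).
$$

*Proof.* Take $p_1=R^\alpha$ and $p_2=R^\alpha/\nu$. Order the blocks so that the first contains the source and each later one is a horizontal or vertical neighbor of an earlier one. List the nodes block by block, source first, without repetition.

Two neighboring blocks fit in a $2w\times w$ rectangle, so all gains within their union are at least $R^{-\alpha}$. The condition of Lemma 1 is therefore met in the first block by the source alone. In any later block it is met by the nodes of an earlier neighbor. ∎

In a *random network*, the source is at a corner, and the other $k-1$ nodes are independent and uniform in a square of area $A=A_k$. We say that a statement holds *eventually* if, with probability 1, it holds for all but finitely many $k$. By the Borel–Cantelli lemma, it suffices that its failure probabilities are summable.

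**Lemma 4.** *In a random network, eventually*

$$
\mathcal E_{\min}\ge\frac{A_k}{12\,\bar g\left(r_0+2\sqrt{A_k/k}\right)^2+\frac{24}{\alpha-2}r_0^{2-\alpha}}. \tag{6}
$$

*Proof.* Divide the square into $q=\lceil\sqrt k\rceil^2$ cells of side $s\le\sqrt{A_k/k}$. By a union bound over sets of cells, the non-source nodes occupy at most $q/3$ cells with probability at most $2^q3^{-(k-1)}$. This is summable because $q=k+O(\sqrt k)$.

Otherwise, form $S$ by choosing one non-source node from each cell that has one. Then $|S|s^2\ge A_k/3$. Apply Lemma 2 with $\rho=r_0$ and $b=\bar g$. ∎

### B. Dense Random Networks

**Theorem 2.** *If $A_k=o(k/\ln k)$ and $r_0^2\le8A_k$, then eventually*

$$
\mathcal E_{\min}\ge\frac{2A_k}{49\,\bar gr_0^2+\frac{3\cdot2^{\alpha+2}}{\alpha-2}r_0^{2-\alpha}}
\qquad\text{and}\qquad
\mathcal E_{\rm flood}\le24\,r_0^{\alpha-2}A_k .
$$

*Proof of converse.* This follows from (6), since $A_k/k\to0$, $12<49/2$ and $24\le3\cdot2^{\alpha+1}$.

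*Proof of achievability.* Take $w=r_0/\sqrt8$. The number of non-source nodes in a $w$-block is binomial with mean $\mu=(k-1)w^2/A_k$. By the Chernoff bound [12, Theorem A.1.13], a binomial variable of mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.

There are $o(k)$ blocks and $\mu/\ln k\to\infty$. So eventually every block has at least $\nu=\mu/2\ge1$ nodes. Lemma 3 gives

$$
\mathcal E_{\rm flood}\le r_0^\alpha+16\,r_0^{\alpha-2}A_k\le24\,r_0^{\alpha-2}A_k .\qquad∎
$$

### C. Random Extended Networks

**Theorem 3.** *Let $A_k=k/\lambda$ for a constant $\lambda>0$, and let $\zeta$ be the Riemann zeta function. Then eventually*

$$
\mathcal E_{\min}\ge
\begin{cases}
\dfrac{k\,\lambda^{-\alpha/2}}{2^4\,3^{\alpha+2}\,e\,\zeta(\alpha-1)}, & \lambda<\dfrac1{9r_0^2},\\[3ex]
\dfrac{k\,\lambda^{-1}}{864\left(\bar gr_0^2+\frac{6^{-\alpha}}{\alpha-2}r_0^{2-\alpha}\right)}, & \lambda\ge\dfrac1{9r_0^2},
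\end{cases}
$$

*and*

$$
\mathcal E_{\rm flood}\le3\cdot2^{2\alpha-1}\,\lambda^{-\alpha/2}\,k(\ln k)^{\alpha/2}.
$$

*Proof of converse.* Suppose first that $\lambda\ge1/(9r_0^2)$. Then $\sqrt{A_k/k}\le3r_0$, so the denominator in (6) is at most

$$
588\,\bar gr_0^2+\frac{24}{\alpha-2}r_0^{2-\alpha}\le632\,\bar gr_0^2+\frac{864\cdot6^{-\alpha}}{\alpha-2}r_0^{2-\alpha},
$$

where we used $1-6^{2-\alpha}\le(\alpha-2)\ln6$, $24\ln6<44$ and $r_0^{2-\alpha}\le\bar gr_0^2$. This proves the second bound.

Now suppose that $\lambda<1/(9r_0^2)$, and put $d=1/(3\sqrt\lambda)>r_0$. Let $S$ be the set of non-source nodes with no other node within distance $d$. A given non-source node lies outside $S$ with probability at most $k\pi d^2/A_k=\pi/9$. Hence $\mathbb E|S|\ge0.65(k-1)$.

By comparing areas, a disk of radius $d$ contains at most 9 points that are pairwise more than $d$ apart. So inserting or deleting a node changes $|S|$ by at most 10, and moving a node changes it by at most 20.

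McDiarmid's inequality [13] states that a function of $m$ independent variables, which changes by at most $c$ when one variable is changed, falls $\tau$ or more below its mean with probability at most $e^{-2\tau^2/(mc^2)}$. Thus $P[|S|<k/2]$ is exponentially small in $k$, and eventually $|S|\ge k/2$.

Lemma 2 with $s=d/\sqrt2$, $\rho=d$ and $b=d^{-\alpha}$ now gives

$$
\mathcal E_{\min}\ge\frac{k\,d^\alpha}{94+\frac{32}{\alpha-2}}\ge\frac{k\,\lambda^{-\alpha/2}}{126\cdot3^\alpha\,\zeta(\alpha-1)},
$$

because $\zeta(\alpha-1)\ge\max\{1,1/(\alpha-2)\}$. Since $126<2^43^2e$, the first bound follows.

*Proof of achievability.* Take $w^2=3(\ln k)/\lambda$. For large $k$ there are at most $k$ blocks, and each is empty with probability at most $(1-3(\ln k)/k)^{k-1}=O(k^{-3})$. So eventually no block is empty, and also $\sqrt5\,w\ge r_0$. Lemma 3 with $\nu=1$ gives

$$
\mathcal E_{\rm flood}\le k\left(\frac{15\ln k}{\lambda}\right)^{\alpha/2},
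$$

and $15^{\alpha/2}<3\cdot2^{2\alpha-1}$. ∎

## VI. Regular Networks

A *regular network* is a $\sqrt k\times\sqrt k$ array of cells of side $s$, where $\sqrt k\ge2$ is an integer. Each cell holds exactly one node, which lies in the concentric square of side $\beta s$, with $0\le\beta<1$. Put $\gamma=1-\beta$ and $u=\bar gr_0^\alpha\ge1$.

**Theorem 4.** *In every regular network,*

$$
\frac{\mathcal E_{\rm flood}}{\mathcal E_{\min}}\le\frac{64\cdot5^{\alpha/2}}{\gamma^\alpha}\left(u+\frac1{\alpha-2}\right). \tag{7}
$$

The bound in [1] is a maximum of three terms. One of them is

$$
8^{\alpha/2+1}\,\gamma^{-\alpha}\,(\gamma^{-2}+4)\left(u+\frac{2^{\alpha-2}}{\alpha-2}\right).
$$

This exceeds the right side of (7), because $40\cdot8^{\alpha/2}\ge64\cdot5^{\alpha/2}$. So (7) implies that bound.

*Proof.* We use Lemma 2 with $S=\{2,\dots,k\}$.

*Case 1: $r_0<\sqrt5\,s$.* Lemma 3 with $w=s$ and $\nu=1$ gives $\mathcal E_{\rm flood}\le5^{\alpha/2}ks^\alpha$.

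Distinct nodes are at least $\gamma s$ apart, so Lemma 2 applies with $\rho=\max\{r_0,\gamma s\}$ and $b=u\rho^{-\alpha}$. With this choice of $b$, the denominator in (5) decreases in $\rho$. Bounding it by its value at $\rho=\gamma s$ gives

$$
\mathcal E_{\min}\ge\frac{(k-1)(\gamma s)^\alpha}{36u+\frac8{\alpha-2}} .
$$

Since $k/(k-1)\le4/3$, we obtain (7).

*Case 2: $r_0\ge\sqrt5\,s$.* Let $L=\lfloor r_0/(\sqrt5\,s)\rfloor$, so that $L^2\ge r_0^2/(20s^2)$. Then

$$
\mathcal E_{\rm flood}\le r_0^\alpha+20(k-1)s^2r_0^{\alpha-2}. \tag{8}
$$

For $L\le\sqrt k$, this follows from Lemma 3 with $w=Ls$ and $\nu=L^2$. For $L>\sqrt k$, every node is within $r_0$ of the source, and Lemma 1 applies with $(p_1,p_2)=(r_0^\alpha,0)$.

Theorem 1, and Lemma 2 with $\rho=r_0$ and $b=\bar g$, give respectively

$$
\mathcal E_{\min}\ge\frac1{\bar g}\qquad\text{and}\qquad\mathcal E_{\min}\ge\frac{(k-1)s^2r_0^{\alpha-2}}{15u+\frac8{\alpha-2}} .
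$$

Use the first bound for the first term of (8), and the second for the second term. The ratio is then at most $301u+160/(\alpha-2)$. This implies (7), as $64\cdot5^{\alpha/2}\ge320$. ∎

## VII. Discussion and Conclusion

The lower bound of [1] comes down to the single inequality (3), which says that each destination must receive about $N_0\ln M$ units of signal energy. The rest of the network can affect a receiver only by a causal shift of its noise, and such a shift preserves volume. For this reason the relay functions never have to be analyzed. The argument also gives the bound (4) for every finite code.

The absence of transmitter channel state information is used only to compute the received energy in (3). The geometry enters only afterwards, through Lemmas 2 and 3.

## Appendix: Proof of Lemma 1

Fix $\eta>0$ and let $\ell=\lceil\sqrt{\ln M}\rceil$. We use $k$ slots. Each slot consists of $M$ groups of $\ell$ channel uses, one group per message.

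To send a message, node $i$ transmits the amplitude $a_i\ge0$ throughout that message's group and is silent elsewhere, where $\ell a_i^2=(1+2\eta)p_iN_0\ln M$. The *score* of a message at a node is the sum of $|y|^2$ over that message's groups so far. A node decodes at the end of the first slot in which some score exceeds $(1+\eta)N_0\ln M$, and it chooses a message with such a score.

*Wrong messages.* Until some node errs, the groups of the wrong messages contain only noise. The total noise energy $V$ of one message at one node satisfies $\mathbb Ee^{\theta V/N_0}=(1-\theta)^{-k\ell}$. Choose $1/(1+\eta)<\theta<1$. By Markov's inequality and a union bound, some node decodes wrongly with probability at most

$$
kM\cdot M^{-\theta(1+\eta)}(1-\theta)^{-k\ell}.
$$

This tends to 0 because $\ell=o(\ln M)$.

*The true message.* Fix a slot, a receiver $j$ and a set $B$ of nodes. Summing over the true message's group in that slot, we have, in probability as $M\to\infty$,

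$$
\frac1{N_0\ln M}\sum_t\Big|\sum_{i\in B}h_{ij,t}a_i+z_{j,t}\Big|^2\longrightarrow(1+2\eta)\sum_{i\in B}g_{ij}p_i . \tag{9}
$$

Without the noise, (9) is the law of large numbers. The normalized noise energy has mean $\ell/\ln M\to0$, so by the triangle inequality it does not affect the limit.

The number of choices of slot, $j$ and $B$ does not depend on $M$. Hence, with probability tending to 1, no node decodes wrongly and all the quantities in (9) are within $\eta/(2k)$ of their limits.

On this event, the $m$th node of the list transmits by slot $m$. This is true for the source. If it is true for the first $m-1$ nodes, then after slot $m-1$ the true message has score at least $(1+3\eta/2)N_0\ln M$ at the $m$th node, which has therefore decoded. By induction, all nodes decode correctly.

The normalized energy per bit is at most $(1+2\eta)(p_1+(k-1)p_2)$. Letting $\eta\to0$ completes the proof. ∎
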